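\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Real enumerative geometry for symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two plane conics have four common tangents, and all four are real when the conics are ellipses lying outside one another. Fulton~\cite{Fu} asked how many solutions can be real in problems of this kind. Following Sottile~\cite{So1}, an enumerative problem is {\em fully real} if for some real conditions all of its solutions are real and of multiplicity one.

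The usual way to prove this is to degenerate the conditions, and the difficulty lies in multiple components of the limit. A thin ellipse is close to a double line, but its two sheets are real only over a segment of that line. Every solution of the limiting problem must fall in that segment. Thus each double component imposes sign conditions, and a large problem has many more sign conditions than there are signs to choose.

For Schubert conditions on Grassmannians multiplicities can be avoided, and Vakil~\cite{Va} proved that all such problems are fully real. Mukhin, Tarasov, and Varchenko~\cite{MTV} showed that flags osculating a rational normal curve work for all of them at once, and Purbhoo~\cite{Pu} extended this to maximal orthogonal Grassmannians. Brugall\'e and Puignau~\cite{BP} treated conics meeting linear spaces. Problems with double components have been handled individually. Examples are the 3264 conics of Ronga, Tognoli, and Vust~\cite{RTV}, and the linear spaces tangent to quadrics of Sottile and Theobald~\cite{ST}. In~\cite{So1}, Sottile noted the lack of a general theory and observed that the examples then known all came from spherical varieties.

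We solve the sign problem for the conditions that come from the most classical spherical varieties, the symmetric spaces. Let $G$ be a semisimple group and $K$ a {\em symmetric subgroup}, the identity component of the fixed group of an involution. A {\em symmetric condition} on a flag variety of $G$ is a subvariety of pure dimension that is stable under some such $K$. Brion~\cite{Br} showed that the class of a $K$-orbit closure is a sum of Schubert classes whose coefficients are powers of 2. We prove that, after conjugating $K$, there is a {\em single} real flag whose Schubert varieties meet all $K$-orbit closures of complementary dimension in real points only. The proof is uniform in $G$ and $K$. Together with a general gluing principle, this shows that the following problems are fully real.
\begin{enumerate}
\item Every problem given by symmetric conditions and Schubert varieties on a product of Grassmannians and maximal orthogonal Grassmannians. Each condition may have its own subgroup $K$. This includes all problems of counting subspaces on which given quadratic forms have prescribed ranks.
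\item Every problem given by two such conditions on a flag variety of any Lie type.
\item In type $A$, every problem as in (2) with any number of further conditions that are symmetric hypersurfaces or special Schubert varieties.
\end{enumerate}

These results fall short of two central questions of~\cite{So1}. We do not decide whether every Schubert problem on a flag variety is fully real. (The recent rule of Hodges and Yin~\cite{HY} counts the solutions in type $A$ with ramification indices, which may exceed 1.) Nor do we treat rational plane curves. Our quadrics are given rather than sought, so the conjecture of~\cite{BFS} on quadrics tangent to nine quadrics is not covered either.

The gluing principle is proved in \S 2. In \S 3 we construct the flag and deduce (1)--(3). In \S 4 we make the result explicit for quadrics.

\section{Totally Real Cycles}

We isolate a property of a single condition that is inherited by intersections. It takes the place of the real effective rational equivalence of~\cite{So1,So2}, and it allows multiplicities.

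\subsection{Reality along a flag}
Let $G$ be a connected semisimple group of adjoint type, split over $\R$. A {\em flag variety} is a quotient $X=G/P$ by a real parabolic subgroup. A product of flag varieties is a flag variety of the product group. A {\em flag} $F$ is a Borel subgroup. Its orbits on $X$ are its {\em cells}, and their closures are its Schubert varieties. Open sets of real points refer to the classical topology. Nonempty open sets of real flags or of elements of $G(\R)$ are Zariski dense, so they contain general members.

Subvarieties $Y_1,\dots,Y_s$ of pure dimension whose codimensions sum to $\dim X$ give an {\em enumerative problem}. It is fully real if some translates $g_iY_i$ are defined over $\R$ and meet transversally, in real points only.

A {\em cycle} on $X$ is a morphism $f\colon Y\to X$ defined over $\R$, where $Y$ is reduced, projective, and of pure dimension. Real subvarieties of pure dimension are cycles. For a cell $C$ of codimension $\dim Y$, put
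$$
d(f,C)\ =\ \deg\bigl(f_*[Y]\cdot[\overline C]\bigr).
$$
A {\em simple point over $C$} is a smooth point $y\in Y$ such that $f(y)\in C$ and $f$ is transverse to $C$ at $y$. For a general flag, $f^{-1}(\overline C)$ consists of exactly $d(f,C)$ simple points, by Kleiman's theorem~\cite{Kl}. Simple points persist when the flag moves slightly, so no flag has more than $d(f,C)$ of them. Real simple points remain real under small real motions.

Let $F$ be a real flag. We say that $f$ is {\em real over} its cell $C$ if there are $d(f,C)$ real simple points over $C$. We say that $f$ is {\em real along $F$} if it is real over every cell of $F$ of codimension $\dim Y$. This is an open condition on $F$. A cycle is {\em totally real} if it is real along some real flag. Three facts follow from the definition.
\begin{enumerate}
\item[(a)] If $F$ is real and general and $d(f,C)\le1$, then $f$ is real over $C$. In particular, Schubert varieties of real flags are totally real.
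\item[(b)] Real translates and products of totally real cycles are totally real.
\item[(c)] Every point of a totally real cycle of dimension zero is real.
\end{enumerate}

\subsection{Gluing}
A real subvariety $Z\subset X$ of pure dimension is a {\em multiplier} if the cycle $Z\to X\times X$ given by $z\mapsto(z,z)$ is totally real.

\begin{thm}\label{thm:glue}
An enumerative problem given by two totally real subvarieties and any number of multipliers is fully real.
\end{thm}

For a cycle $f=(f_1,f_2,f')\colon Y\to X\times X\times X'$ and $g\in G$, put
$$
Y_g\ =\ \{y\in Y\mid f_2(y)=g\,f_1(y)\}.
$$
This is the preimage of the graph of $g$, which is a translate of the diagonal $\Delta\subset X\times X$. For general $g$ the preimage is generically transverse, and it is empty or of pure dimension $\dim Y-\dim X$.

\begin{lemma}\label{lem:glue}
Let $(F_1,F_2,F')$ be a real flag. Suppose that $f$ is real over each of its cells $C_1\times C_2\times C'$ of codimension $\dim Y$ for which $[\overline C_1]$ and $[\overline C_2]$ are dual Schubert classes. Then $f'\colon Y_g\to X'$ is totally real for all general $g$ in a nonempty open subset of $G(\R)$.
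\end{lemma}

{\sc Proof of Theorem~\ref{thm:glue} using Lemma~\ref{lem:glue}}.
Let $Y_1,Y_2$ be totally real and let $Y_3,\dots,Y_s$ be multipliers. Put $W_2=Y_2$. Suppose that $W_{i-1}$ is totally real and is a generically transverse intersection of real translates of $Y_2,\dots,Y_{i-1}$. By (b), the cycle
$$
W_{i-1}\times Y_i\ \longrightarrow\ X\times X\times X,\qquad (w,z)\mapsto(w,z,z),
$$
is totally real. By the lemma, so is $W_i=gW_{i-1}\cap Y_i$ for a suitable general real $g$. By Kleiman's theorem, $W_i$ is a generically transverse intersection of real translates of $Y_2,\dots,Y_i$. Finally, apply the lemma to $W_s\times Y_1\subset X\times X$, with $X'$ a point, and use (c).
\QED

{\sc Proof of Lemma~\ref{lem:glue}}.
We use the well-known degeneration of the diagonal by a one-parameter subgroup. Translating $f_2$ and $F_2$ by one element of $G(\R)$, we may assume that $F_1$ and $F_2$ are opposite. Then $T=F_1\cap F_2$ is a split maximal torus. Let $\lambda$ be a cocharacter of $T$ that is positive on the roots of $F_1$.

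For a $T$-fixed point $x\in X$, put $C_x=F_1x$ and $C^x=F_2x$. The classes of their closures form dual bases, so
\begin{equation}\label{eq:diag}
[\Delta]\ =\ \sum_x\ [\overline{C_x}]\times[\overline{C^x}].
\end{equation}
The point $x$ has a neighborhood that is $T$-isomorphic over $\R$ to a product $A_x\times A^x$ of $T$-modules, with $C_x=A_x\times0$ and $C^x=0\times A^x$. The weights of $\lambda$ are positive on $A_x$ and negative on $A^x$. In the resulting coordinates $(a_1,b_1,a_2,b_2)$ on $X\times X$, the graph of $\lambda(t)$ has equations
$$
a_2=\lambda(t)\,a_1,\qquad b_1=\lambda(t)^{-1}b_2 .
$$
These are polynomial in $t$, and at $t=0$ they define $C_x\times C^x$.

Let $C'$ be a cell of $F'$ of codimension $\dim Y-\dim X$. A real simple point of $f$ over $C_x\times C^x\times C'$ is a nondegenerate solution of these equations at $t=0$, taken together with local equations for $C'$. By the implicit function theorem it gives a nearby nondegenerate real solution for small $t>0$. Distinct cells are disjoint, so the solutions obtained from all $x$ are distinct. There are
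$$
N\ =\ \sum_x d(f,\,C_x\times C^x\times C')
$$
of them. Fix $t$ small enough for all of the finitely many cells $C'$. The solutions persist for real $g$ near $\lambda(t)$, and they are real simple points of $Y_g\to X'$ over $C'$. If $g$ is general, then (\ref{eq:diag}) shows that $d(f'|_{Y_g},C')=N$. Hence $Y_g\to X'$ is real along $F'$.
\QED

\subsection{Multipliers}
We use the following theorem, proved in~\cite{MTV} for Grassmannians and in~\cite{Pu} for the maximal orthogonal Grassmannians $OG(n,2n+1)$. {\em Let three flags osculate the rational normal curve at distinct real points. Then any three Schubert varieties, one for each flag, whose codimensions sum to the dimension of the ambient variety meet transversally, in real points only.}

\begin{cor}\label{cor:mult}
A totally real subvariety $Z\subset X$ is a multiplier in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is a product of Grassmannians and maximal orthogonal Grassmannians.
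\item[(ii)] $X$ has type $A$, and $Z$ is a hypersurface or a special Schubert variety.
\end{enumerate}
\end{cor}

Here a special Schubert variety is the preimage of one in a Grassmannian, as in~\cite{So1}.

\medskip
{\sc Proof}.
Let $Z$ be real along $F_1$, and let $\delta\colon X\to X^3$ be the diagonal. Choose general real flags $F_2,F_3,F_4$. In case (i), take them close to osculating flags in each factor.

Let $C_1,\dots,C_4$ be cells of these four flags with $[\overline C_1]$ and $[\overline C_2]$ dual. The intersection number of the cycle $Z\times X\to X\times X^3$ with their product is either zero or
$$
d(Z,C_1)\cdot d(\delta,\,C_2\times C_3\times C_4).
$$
Suppose it is not zero, so that $[\overline C_2]$ occurs in $[Z]$. In case (i), $\delta$ is real over $C_2\times C_3\times C_4$ by the theorem just quoted. In case (ii), the second factor is 1 by the formulas of Monk and Pieri~\cite{So3}, and (a) gives the same conclusion. Thus Lemma~\ref{lem:glue} applies with $X'=X\times X$. It shows that $z\mapsto(gz,gz)$ is totally real for some real $g$. Now translate by $(g^{-1},g^{-1})$.
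\QED

So on a Grassmannian, a problem is fully real as soon as each of its conditions is totally real.

\section{Orbits of Symmetric Subgroups}

Let $\theta$ be an involution of $G$ and $K$ the identity component of its fixed group. Then $K$ has finitely many orbits on the variety $\BB$ of Borel subgroups~\cite{RS}, and hence on every flag variety of $G$.

Call $\theta$ {\em standard} if it is defined over $\R$ and preserves a real Borel subgroup and a split maximal torus in it. Every involution is conjugate to a standard one. Indeed, $\theta$ preserves some Borel subgroup and a maximal torus in it~\cite[7.5]{St}. Simple root vectors may then be chosen with $\theta e_\alpha=\pm e_{\theta\alpha}$, and $G(\C)$ acts transitively on pinnings.

\begin{thm}\label{thm:main}
Let $\theta$ be standard. There is a real flag $F$ such that every $K$-stable subvariety of pure dimension, in every flag variety of $G$, is defined over $\R$ and real along $F$.
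\end{thm}

\begin{cor}\label{cor:main}
An enumerative problem on $X$ given by symmetric conditions and Schubert varieties is fully real in each of the following cases.
\begin{enumerate}
\item $X$ is a product of Grassmannians and maximal orthogonal Grassmannians.
\item There are two conditions.
\item $X$ has type $A$, and all but two of the conditions are hypersurfaces or special Schubert varieties.
\end{enumerate}
\end{cor}

{\sc Proof}.
Each condition has a totally real translate, by Theorem~\ref{thm:main} or by (a). Apply Corollary~\ref{cor:mult} and Theorem~\ref{thm:glue}.
\QED

Some intersections of Schubert varieties are symmetric conditions, a fact that Wyser~\cite{Wy} used to compute structure constants. This gives fully real Schubert problems in all types that have parabolic subgroups with abelian unipotent radical. Let $P$ be such a subgroup and $P^-$ an opposite one. A {\em cominuscule pair} in a flag variety of $G$ consists of the closure of a $P$-orbit and the closure of a $P^-$-orbit.

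\begin{cor}
A Schubert problem with four conditions that form two cominuscule pairs is fully real.
\end{cor}

{\sc Proof}.
We may take $P$ and $P^-$ real. The group $L=P\cap P^-$ is the centralizer of a real cocharacter $\lambda$ whose weights on the Lie algebra of $G$ are $-1,0,1$. So $L$ is the symmetric subgroup for conjugation by $\lambda(-1)$, a standard involution. Opposite parabolic subgroups are in general position, so the members of a pair meet generically transversally. Their intersection is $L$-stable, hence totally real. Apply Theorem~\ref{thm:glue} to the two intersections.
\QED

We turn to the proof of Theorem~\ref{thm:main}. Let $B$ be a real Borel subgroup containing a $\theta$-stable maximal torus $T$ that is split over $\R$. Let $\Phi$ be the roots of $T$ and $\Phi^+$ those of $B$. Then
$$
R\ =\ \{\beta\in\Phi\mid\theta\beta=-\beta\}
$$
is a reduced root system with positive roots $R^+=R\cap\Phi^+$. Write $\hgt_R$ for height with respect to the simple roots of $R$.

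For $\beta\in R$, choose real vectors $e\in\mathfrak g_\beta$ and $f\in\mathfrak g_{-\beta}$ with $[e,f]=\beta^\vee$. Then $\theta e=c_\beta f$ for a nonzero real number $c_\beta$. Another choice multiplies $c_\beta$ by a square, so the sign
$$
\eta(\beta)\ =\ (-1)^{\hgt_R\beta-1}\operatorname{sign}c_\beta
$$
is well defined. In a real Chevalley basis the structure constants satisfy $N_{-\beta,-\gamma}=-N_{\beta,\gamma}$. Hence $c_{\beta+\gamma}=-c_\beta c_\gamma$ whenever $\beta,\gamma,\beta+\gamma\in R$. Also $c_{-\beta}=c_\beta^{-1}$. It follows that $\eta$ is the restriction of a character of the root lattice of $R$.

Call $B$ {\em large} if it contains such a torus $T$ with $\eta=1$. Equivalently, $c_\beta>0$ for every simple root $\beta$ of $R$. Large Borel subgroups are real by definition. The name, and the idea of following a grading of roots through Cayley transforms, are borrowed from Vogan's work on representations of real groups~\cite{Vo1,Vo2}.

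Two Borel subgroups are {\em adjacent} if they lie in one parabolic subgroup $P$ of semisimple rank one, and hence on the line $P/B\subset\BB$. Their $K$-orbits map onto the same orbit in $G/P$, with fibres of dimension 0 or 1. So the dimensions of their orbits differ by at most one. A {\em descent} of $B$ is an adjacent Borel subgroup whose orbit has smaller dimension.

\begin{lemma}\label{lem:large}
Every descent of a large Borel subgroup is large. If $\theta$ is standard, then the open $K$-orbit in $\BB$ contains a large Borel subgroup.
\end{lemma}

{\sc Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:large}}.
Let $F$ be large and in the open orbit. Let $O\subset\BB$ be a $K$-orbit of codimension $l$, and $C$ a cell of $F$ of dimension $l$. The conclusions of Kleiman's theorem for $K$-stable subvarieties hold on a dense $K$-stable set of flags, so they hold for $F$. Thus $\overline O\cap\overline C=O\cap C$, and this intersection is transverse.

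Let $B\in O\cap C$. A reduced word for the relative position of $F$ and $B$ gives a chain $F=B_0,B_1,\dots,B_l=B$ in which consecutive terms are adjacent. The dimension of the orbit falls by $l$ in $l$ steps, so each $B_i$ is a descent of $B_{i-1}$. By the lemma, $B$ is large, and so it is real.

Since $[\overline O]\ne0$, some such intersection is nonempty, and $O$ has a real point. Complex conjugation permutes the $K$-orbits, so it preserves $O$. Hence $\overline O$ is defined over $\R$ and real along $F$.

A $K$-stable subvariety of $\BB$ of pure dimension is a union of orbit closures of that dimension, so the theorem holds for $\BB$. For another flag variety $X$, pass to the preimage in $\BB$. This has the same codimension, and each cell of $X$ is the isomorphic image of a cell of $\BB$.
\QED

The signs in Lemma~\ref{lem:large} are governed by a congruence for heights.

\begin{lemma}\label{lem:parity}
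Let $\alpha$ be a simple root of a reduced root system $R$. Let $R'$ be the system of roots orthogonal to $\alpha$, with positive roots $R'\cap R^+$. For $\beta\in R'$, put $q(\beta)=1$ if $\alpha+\beta$ is a root and $q(\beta)=0$ otherwise. Then
$$
\hgt_R\beta-\hgt_{R'}\beta\ \equiv\ q(\beta)\pmod 2.
$$
\end{lemma}

{\sc Proof of Lemma~\ref{lem:large} using Lemma~\ref{lem:parity}}.
Let $B\supset T$ be large and let $\alpha$ be a simple root of $\Phi^+$. Let $P\supset B$ be the corresponding parabolic subgroup, and $(e,h,f)$ a real $\mathfrak{sl}_2$-triple for $\alpha$.

We first recall how $K\cap P$ acts on the line $P/B$, following~\cite{RS}. Its Lie algebra is spanned by $\mathfrak t^\theta$ and the vectors $x+\theta x$, where $x\in\mathfrak g_\gamma$ and both $\gamma$ and $\theta\gamma$ lie in $\Phi^+\cup\{-\alpha\}$. The root $\alpha$ vanishes on $\mathfrak t^\theta$ exactly when $\theta\alpha=-\alpha$. So the image $\mathfrak s$ of this Lie algebra in $\mathfrak{sl}_2$ is as follows.
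$$
\begin{array}{clll}
&\text{case}&\mathfrak s&\text{points fixed by }\mathfrak s\\ \hline
\text{I}&\theta e=e&\mathfrak{sl}_2&\text{none}\\
\text{II}&\theta e=-e&\langle h\rangle&B,\ s_\alpha B\\
\text{III}&\theta\alpha>0,\ \theta\alpha\ne\alpha&\langle h,e\rangle&B\\
\text{IV}&\theta\alpha<0,\ \theta\alpha\ne-\alpha&\langle h,f\rangle&s_\alpha B\\
\text{V}&\theta\alpha=-\alpha&\langle e+c_\alpha f\rangle&\text{two points other than }B
\end{array}
$$
The $K$-orbits of the fixed points have dimension one less than those of the other points of the line. Hence $B$ has descents on this line only in cases IV and V.

In cases III and IV, the Borel subgroup $s_\alpha B$ contains $T$. Its positive roots differ from those of $B$ only in $\pm\alpha$, which are not in $R$. So $R^+$ and $\eta$ are unchanged, and $s_\alpha B$ is large.

In case V, the root $\alpha$ is simple in $R$, so $c_\alpha>0$. We rescale the triple over $\R$ so that $\theta e=f$ and $\theta f=e$. In cases II and V we then have $\theta(e-f)=-(e-f)$. Put
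$$
n\ =\ \exp\bigl(\pm\tfrac\pi4(e-f)\bigr)\in G(\R),\qquad m=n^{-2}.
$$
The two subgroups $nBn^{-1}$ are the two points of the line fixed by $e+f$. Since $\theta(n)=n^{-1}$, conjugation by $n^{-1}$ carries $(\theta,\,nBn^{-1},\,nTn^{-1})$ to $(\theta',B,T)$, where $\theta'=\Ad(m)\circ\theta$. So we may compute the signs for $nBn^{-1}$ from $\theta'$.

The element $m$ represents $s_\alpha$, and it sends $e$ to $-f$ and $f$ to $-e$. So one of $\theta,\theta'$ is in case V with $c_\alpha=1$, and the other is in case II. Write $R,\eta$ for the data of the former and $R',\eta'$ for those of the latter. The two involutions differ on $\Phi$ by $s_\alpha$, so $R'$ consists of the roots of $R$ orthogonal to $\alpha$.

Let $\beta\in R'$. The $\alpha$-string through $-\beta$ spans an irreducible $\mathfrak{sl}_2$-module of dimension $2q(\beta)+1$ with zero weight space $\mathfrak g_{-\beta}$. On that space $m$ acts by $(-1)^{q(\beta)}$. So the two values of $c_\beta$ differ by this sign, and Lemma~\ref{lem:parity} gives
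\begin{equation}\label{eq:eta}
\eta'\ =\ \eta|_{R'} .
\end{equation}
If $\theta$ is in case V, then $\eta=1$, so $\eta'=1$ and both descents $nBn^{-1}$ are large. This proves the first assertion.

Suppose instead that $\theta$ is in case II, so that $\eta'=1$. We claim that one of the two subgroups $nBn^{-1}$ is large. We know that $\eta(\alpha)=1$ and, by (\ref{eq:eta}), that $\eta=1$ on $R'$. Let $\gamma\ne\alpha$ be a simple root of $R$. If $\langle\gamma,\alpha^\vee\rangle$ is $0$ or $-2$, then $\gamma$ or $\gamma+\alpha$ lies in $R'$, and so $\eta(\gamma)=1$. If two distinct simple roots $\gamma_1,\gamma_2$ have odd pairing with $\alpha^\vee$, then both pairings are $-1$, because $-3$ occurs only in a component of type $G_2$. Then $\gamma_1+\alpha+\gamma_2$ is a root in $R'$, and so $\eta(\gamma_1)=\eta(\gamma_2)$.

Therefore $\eta$ is either trivial or the character $\gamma\mapsto(-1)^{\langle\gamma,\alpha^\vee\rangle}$. Changing the sign in $n$ multiplies $m$ by $\alpha^\vee(-1)$, and so multiplies $\eta$ by this character. The claim follows.

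Finally, let $\theta$ be standard. Its stable real Borel subgroup is large, since $R$ is empty. Let $B$ be a large Borel subgroup whose orbit has the greatest possible dimension. In cases II and III we have found a large Borel subgroup with a bigger orbit, so no simple root of $B$ is in these cases. Thus $\overline{KB}$ contains each line $P/B$. By $K$-invariance and closure it contains all such lines through any of its points. Hence $\overline{KB}=\BB$.
\QED

{\sc Proof of Lemma~\ref{lem:parity}}.
We have $\hgt_R\beta=\frac12\sum_{\gamma\in R^+}\langle\beta,\gamma^\vee\rangle$, and similarly for $R'$. The term $\gamma=\alpha$ is zero. The reflection $s_\alpha$ permutes the other positive roots, preserves $\langle\beta,\gamma^\vee\rangle$, and negates $(\alpha,\gamma)$. Put $S=\{\gamma\in R\mid(\alpha,\gamma)<0,\ \gamma\ne-\alpha\}$. Then
$$
\hgt_R\beta-\hgt_{R'}\beta\ =\ \sum_{\gamma\in S\cap R^+}\langle\beta,\gamma^\vee\rangle .
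$$

The involution $\iota=-s_\alpha$ preserves $S$ and exchanges its positive and negative roots. The reflection $s_\beta$ preserves $S$ and commutes with $\iota$. Both negate $\langle\beta,\gamma^\vee\rangle$. So modulo 2 our sum is a sum over the orbits of $\iota$ in $S$, and the orbits moved by $s_\beta$ cancel in pairs.

If $s_\beta$ fixes the orbit of $\gamma$, there are two possibilities. Either $s_\beta\gamma=\gamma$, and the term is zero, or $s_\alpha s_\beta\gamma=-\gamma$, which says that $\gamma$ lies in the plane of $\alpha$ and $\beta$. It remains to sum over the orbits in this plane. Its roots form a system of type $A_1\times A_1$, $B_2$, or $G_2$, and the table gives the terms.
$$
\begin{array}{lccc}
&\text{orbits}&|\langle\beta,\gamma^\vee\rangle|&q(\beta)\\ \hline
A_1\times A_1&0&&0\\
B_2,\ \alpha\text{ and }\beta\text{ long}&1&2&0\\
B_2,\ \alpha\text{ and }\beta\text{ short}&1&1&1\\
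G_2&2&\text{both odd}&0
\end{array}
$$
In each row the sum is congruent to $q(\beta)$.
\QED

\section{Real Quadrics}

Let $G=PGL_n$, and let $\theta$ be the involution defined by a nondegenerate real quadratic form $Q$. A general real flag $F$ is the coordinate flag of a real basis in which $Q=d_1x_1^2+\cdots+d_nx_n^2$. For the diagonal torus every root lies in $R$, and for the $i$th simple root $c_\beta$ has the sign of $-d_id_{i+1}$. So $F$ is large if the signs of $d_1,\dots,d_n$ alternate. The proof of Theorem~\ref{thm:main} then shows that all orbit closures are real along $F$.

No other signs will do. The $k$-dimensional subspaces on which $Q$ is degenerate form a hypersurface in the Grassmannian $Gr(k,n)$. It meets the Schubert line $\{\Lambda\mid F_{k-1}\subset\Lambda\subset F_{k+1}\}$ at the two solutions of $d_kx_k^2+d_{k+1}x_{k+1}^2=0$, and these are real only if $d_kd_{k+1}<0$. Thus the orbits of codimension one already determine all the signs, up to replacing $Q$ by $-Q$. By Lemma~\ref{lem:large}, the smaller orbits impose no further condition.

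For $r\le\min(k,n-k)$, the subspaces on which $Q$ has rank at most $k-r$ form a symmetric condition in $Gr(k,n)$. Its class is $2^r\sigma_{\rho(r)}$, where $\rho(r)$ is the partition $(r,r-1,\dots,1)$~\cite{HT}. Corollary~\ref{cor:main} gives the following statement. Its case with all $r_i=1$ and no Schubert conditions is due to Sottile and Theobald~\cite{ST}.

\begin{cor}
Let $1\le r_1,\dots,r_a\le\min(k,n-k)$, and let $\mu_1,\dots,\mu_b$ be partitions indexing Schubert varieties of $Gr(k,n)$, with
$$
\sum_i\binom{r_i+1}2+\sum_j|\mu_j|\ =\ k(n-k).
$$
There are general real quadratic forms $Q_1,\dots,Q_a$ and general real flags $E_1,\dots,E_b$ with the following property. Every $k$-dimensional subspace of $\C^n$ on which each $Q_i$ has rank at most $k-r_i$, and which satisfies the condition $\mu_j$ for each $E_j$, is real. The number of these subspaces is
$$
2^{\,r_1+\cdots+r_a}\,\deg\bigl(\sigma_{\rho(r_1)}\cdots\sigma_{\rho(r_a)}\,\sigma_{\mu_1}\cdots\sigma_{\mu_b}\bigr).
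$$
\end{cor}

For example, $\sigma_{21}^3$ has degree 2 on $Gr(3,6)$. So there are three real quadrics in $\PP^5$ such that the $4^3\cdot2=128$ planes cutting each of them in a double line are all real.

\end{document}
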